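# A short proof of termination and completeness for weighted congruence rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, König and Küpper decide congruence closure of weighted vectors by rewriting. They prove that the method is confluent and complete whenever it terminates, and that it terminates over the real tropical semiring. We give a short, self-contained proof. For termination, we divide a rewriting sequence by its limit: late steps then only copy existing values. For confluence and completeness, we show directly that a normal vector is the greatest element of its congruence class. We also remove the finiteness hypothesis from their termination theorem for lattices.

## 1. The theorem

Let $L$ be a *commutative unital quantale*: a complete lattice with a commutative monoid multiplication that distributes over arbitrary joins. This is a "completely distributive $l$-monoid" in the terminology of [1]. That paper also assumes that $1$ is the top element, which we do not need. The examples of interest are:

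- $\mathbb M=([0,1],\max,\cdot)$.
- The tropical semiring $\mathbb T=([0,\infty],\min,+)$, with the reversed order. It is isomorphic to $\mathbb M$ by $x\mapsto 2^{-x}$.
- *Frames*, in which multiplication is the meet $\wedge$. These include the lattices considered in [1].

Fix a finite set $X$. Vectors in $L^X$ are ordered, joined and scaled coordinatewise. For two vectors, or two scalars, the *residuum* is the scalar $l\to v=\bigvee\{s\in L: sl\le v\}$. By distributivity,

$$sl\le v\iff s\le (l\to v),\qquad\text{and hence}\qquad l\to v=\bigwedge_{i\in X}\bigl(l[i]\to v[i]\bigr).\tag{1}$$

A *rule* is a pair of vectors $l\mapsto r$. It allows the step

$$v\leadsto v\vee(l\to v)\,r$$

whenever the result differs from $v$. Thus every step strictly increases the vector. A vector is *normal* if no step applies to it. A set of rules *terminates* if there is no infinite sequence of steps. The order in which rules are applied is arbitrary.

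A *congruence* is an equivalence relation on $L^X$ compatible with binary joins and scalar multiplication. For $R\subseteq L^X\times L^X$, let $\equiv_R$ be the least congruence containing $R$. The *rules of $R$* are

$$u\mapsto u\vee u'\quad\text{and}\quad u'\mapsto u\vee u',\qquad (u,u')\in R.$$

**Theorem.**

**(A)** *Over $\mathbb M$ and $\mathbb T$, every finite set of rules terminates.*

**(B)** *Over any $L$, rewriting with the rules of $R$ preserves $\equiv_R$-classes. If it terminates, then it is confluent, every $v$ has a unique normal form ${\Downarrow}v$, and*

$$v\equiv_R w\iff {\Downarrow}v={\Downarrow}w .$$

**(C)** *Over any frame, every finite set of rules terminates.*

So, for finite $R$ and given the scalar operations and comparisons, rewriting decides $\equiv_R$ over $\mathbb M$, $\mathbb T$ and every frame.

## 2. Previous work and what is new

Bonchi and Pous [2] introduced the method for $L=\{0,1\}$. Parts (A) and (B) are the main result of Bonchi, König and Küpper [1, §3.3]. I know of no simpler published proof than theirs.

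**Part (A).** The difficulty is that the weights are real. A tropical step both adds and subtracts constants, and sums of numbers such as $1$ and $-\sqrt2$ are dense. So there is no evident lower bound on the progress made by a step.

The proof in [1] traces the history of each entry as a product of quotients. It applies the pigeonhole principle to windows of $|X|(|X|-1)+1$ steps to find two values of one coordinate with a common ancestor. Comparing their histories gives a uniform growth factor $\delta>1$, and a second pigeonhole argument gives unbounded growth. A related theorem of Sergeev [3] says that the alternating method for max-linear systems converges in finitely many steps when a positive solution exists. It concerns a fixed order of updates, and its proof uses the cellular decomposition of max cones.

Our main contribution is the proof in §3. It needs no histories, windows, growth estimate or geometry, and divides a single one-step equation by its limit. Rescaling coordinates by a potential is a familiar device, as in Johnson's shortest-path reweighting [4]. Here the potential is the limit of the sequence itself.

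**Part (B).** The proof in [1] uses monotonicity of rewriting, a local Church–Rosser lemma, Newman's lemma, a lemma on scaling rewriting sequences, and an induction over six inference rules. In §4, one auxiliary congruence replaces all of these.

The ideas behind it have precedents. Normal forms are the largest elements of their classes in [2]. Residuation against a fixed vector is the separating functional of Cohen, Gaubert and Quadrat [5]. Normal vectors correspond to the models of graded attribute implications studied by Belohlavek and Vychodil [6].

**Part (C).** The proof in [1] embeds $L$ in a Boolean algebra. It assumes that, for each entry $a$ of a left-hand side, only finitely many elements lie between $a\to0$ and the Boolean complement of $a$. (The printed statement takes these elements in $L$, but the proof needs them in the Boolean algebra.) In §5 we need neither the embedding nor the hypothesis, so both readings are covered.

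Finite convergence of the iterates of a monotone intuitionistic formula goes back to Ruitenburg [7]. The principle we use, that $a$ may be treated as true underneath $a\to(-)$, is standard. Ghilardi, Gouveia and Santocanale [8] use it to eliminate fixed points.

None of the cited results is used in the proofs below.

## 3. Proof of (A): divide by the limit

It suffices to treat $\mathbb M$. Suppose that $v_0\leadsto v_1\leadsto\cdots$ is infinite. Give every $v_t$ an extra coordinate $*$ with $v_t[*]=1$. In $\mathbb M$,

$$l\to v=\min\bigl(\{1\}\cup\{v[i]/l[i]: i\in X,\ l[i]>0\}\bigr).$$

So if step $t$ uses the rule $l\mapsto r$, each entry $v_{t+1}[j]$ equals $v_t[j]$, or $r[j]\,v_t[*]$, or $(r[j]/l[i])\,v_t[i]$ for some $i$. Hence there is a fixed finite set $C\subseteq[0,\infty)$ such that, for every $t$ and $j$, we can choose $c\in C$ and a coordinate $i$ with

$$v_{t+1}[j]=c\,v_t[i].\tag{2}$$

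Fix these choices, and say that the triple $(j,c,i)$ is *used* at time $t$. There are finitely many triples. After discarding an initial segment and renumbering, we may therefore assume that every used triple is used infinitely often.

The sequence $(v_t)$ is increasing and bounded, so it has a limit $z$. Letting $t\to\infty$ in (2), along the times at which a given triple is used, yields

$$z[j]=c\,z[i].\tag{3}$$

Let $J=\{j:z[j]>0\}$. Coordinates outside $J$ are always $0$. For $j\in J$, equation (3) forces $c>0$ and $i\in J$, so we may divide (2) by (3):

$$\frac{v_{t+1}[j]}{z[j]}=\frac{v_t[i]}{z[i]} .$$

Thus every ratio at time $t+1$ is a copy of a ratio at time $t$. By induction, all of them lie in the finite set $\{v_0[i]/z[i]:i\in J\}$. So $(v_t)$ takes only finitely many values, although it is strictly increasing. This is a contradiction. ∎

## 4. Proof of (B): a normal vector is the top of its class

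*Steps preserve classes.* Every rule $l\mapsto r$ of $R$ satisfies $l\equiv_R r$, because $u\equiv_R u'$ gives $u=u\vee u\equiv_R u\vee u'$, and likewise for $u'$. For $s=l\to v$ we have $sl\le v$, so

$$v=v\vee sl\ \equiv_R\ v\vee sr .$$

*A normal vector $z$ is the greatest element of its class.* Define

$$v\approx w\quad\text{if and only if}\quad \text{for all }s\in L,\ \ sv\le z\iff sw\le z .$$

This is an equivalence relation. It is compatible with scalars because $s(s'v)=(ss')v$. It is compatible with joins because $s(v\vee v')\le z$ holds exactly when $sv\le z$ and $sv'\le z$. So it is a congruence.

It also contains $R$. Indeed, if $(u,u')\in R$ and $su\le z$, then (1) and the normality of $z$ give

$$su'\le(u\to z)(u\vee u')\le z .$$

The converse implication is symmetric. Hence $v\equiv_R z$ implies $v\approx z$, and taking $s=1$ gives $v\le z$.

*Conclusion.* Each class contains at most one normal vector. If rewriting terminates, every vector rewrites to a normal vector, which must be the unique normal vector of its class. This proves uniqueness of normal forms, confluence, and $v\equiv_R w\iff{\Downarrow}v={\Downarrow}w$. ∎

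This completes the proof of the main result of [1]. The remaining sections give the extension to all frames and some consequences.

## 5. Proof of (C): all frames

**Lemma.** *Let $S$ and $A$ be finite subsets of a frame $L$. The least set $K\supseteq S$ closed under $\wedge$, $\vee$ and the maps $x\mapsto(a\to x)$, $a\in A$, is finite.*

*Proof.* We use induction on $|A|$, for all frames at once.

Fix $a\in A$. The interval $[0,a]$ is a frame, and the map $h\colon L\to[0,a]$, $h(x)=a\wedge x$, preserves $\wedge$ and $\vee$. It also carries the residuum of $L$ to that of $[0,a]$, because for $y\le a$,

$$y\wedge h(b)\le h(x)\iff y\wedge b\le x\iff y\le h(b\to x).$$

Since $h(a)$ is the top of $[0,a]$, the operation $h(a)\to(-)$ is the identity there. So $h(K)$ is generated in $[0,a]$ from $h(S)$ by $\wedge$, $\vee$ and the operations $h(b)\to(-)$ with $b\in A\setminus\{a\}$. By induction, $h(K)$ is finite. In $L$ we have $a\to x=a\to h(x)$, so the set $K_a=\{a\to x:x\in K\}$ is finite too.

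Now $K$ is the sublattice generated by the finite set $S\cup\bigcup_{a\in A}K_a$. By distributivity, each of its elements is a join of meets of these generators, so $K$ is finite. This last step also covers the base case $A=\varnothing$. ∎

To prove (C), let $A$ consist of the entries of the left-hand sides of the rules. Let $S$ consist of $1$, the entries of the right-hand sides, and the entries of the starting vector. By (1), rewriting never leaves the finite set $K^X$. Steps are strictly increasing, so rewriting terminates. ∎

## 6. Consequences and remarks

### The one-sided version

For language inclusion, [1] uses *precongruences*: transitive relations that contain $\le$ and are compatible with joins and scalars. Let $\preceq_R$ be the least precongruence containing $R$. Keep only the rules $u'\mapsto u\vee u'$ for $(u,u')\in R$. Parts (A) and (C) apply to these rules as they stand, and (B) takes the following form.

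**Proposition** [1]. *If $w\leadsto^* z$ and $z$ is normal, then $v\preceq_R w$ if and only if $v\le z$.*

*Proof.* Each rule satisfies $r\preceq_R l$. So a step $y\leadsto y'$ with $s=l\to y$ satisfies $y'=y\vee sr\preceq_R y\vee sl=y$. Hence $z\preceq_R w$, and $v\le z$ implies $v\preceq_R w$.

Conversely, consider the pairs $(y,y')$ such that, for every $s$, $sy'\le z$ implies $sy\le z$. They form a transitive relation containing $\le$. By the computations of §4, this relation is compatible with joins and scalars and contains $R$. So it contains $\preceq_R$. If $v\preceq_R w$, then $w\le z$ and $s=1$ give $v\le z$. ∎

### Weighted automata

For completeness, we recall the standard argument that turns these tests into algorithms.

A weighted automaton has linear maps $t_\sigma\colon L^X\to L^X$, one for each letter $\sigma$ of a finite alphabet, and a linear output map $o\colon L^X\to L$. The weight of a word $\alpha$ is given by the linear map $f_\alpha$, where $f_\varepsilon=o$ and $f_{\sigma\alpha}=f_\alpha\circ t_\sigma$.

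The algorithm HKC of [1, 2] starts with $R=\varnothing$ and a worklist containing the input pair. It repeatedly removes a pair $(u,u')$ from the list and proceeds as follows.

1. If $u\equiv_R u'$, it skips the pair.
2. Otherwise, if $o(u)\ne o(u')$, it rejects.
3. Otherwise, it adds the pair to $R$ and lists all successors $(t_\sigma u,t_\sigma u')$.

It accepts when the list is empty.

Every listed pair is reached from the input by a word, so rejection exhibits a word on which the two weights differ. On acceptance, every pair ever listed lies in $\equiv_R$ for the final $R$. We claim that $u\equiv_R u'$ implies $f_\alpha(u)=f_\alpha(u')$ for every word $\alpha$. The latter equation defines a congruence, so it suffices to check it on $R$. For the empty word this is the output test. For $\sigma\alpha$ it follows by induction, since successors of pairs in $R$ were listed. Hence the input vectors are language equivalent. Replacing $=$ and $\equiv_R$ by $\le$ and $\preceq_R$ proves the inclusion algorithm HKP correct.

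Over a frame, all entries of listed vectors lie in a finitely generated, hence finite, sublattice. No pair enters $R$ twice, and each closure test terminates by (C). So both algorithms terminate over every frame, with no further hypothesis.

### Limits of the results

The proof of (A) gives no bound on the number of steps. The theorem in [1] states none either.

Some assumption on $L$ is needed for termination. Take $L=\prod_{n\ge1}\mathbb M$, $|X|=1$, and the single rule $(2^{-1/n})_n\mapsto(1)_n$. Starting from $(1/2)_n$, rewriting produces the infinite strictly increasing sequence $v_t=\bigl(\min\{1,2^{-1+t/n}\}\bigr)_n$.
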